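# Exact coherent probe spectroscopy of the quantum depletion of a polariton fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent probe spectroscopy gives the excitation frequencies of a polariton fluid. We show theoretically that it also gives its quantum fluctuations, at any interaction strength. For a resonantly pumped fluid with linear losses, we prove that the quantum depletion and the spontaneous emission spectrum are sums of intensities of stimulated wave-mixing lines of the mean field. The identity needs no Gaussian approximation or occupation cutoff, and holds for all pump amplitudes outside a discrete set. With phonons or a reservoir, every partial sum remains a lower bound. At first order, the area of the probe resonance bounds the depletion, and the response and mode populations together can certify entanglement without a correlation measurement.

---

Interactions reshape the excitations of a Bose fluid and expel particles from its condensate. In polariton fluids [1], the first effect is now well measured. Claude *et al.* [2] resolved the Bogoliubov dispersion with a coherent probe, observed gain on the ghost branch, and suggested that this could give access to the quantum depletion. Their method has since been extended to four-wave mixing (FWM) detection and to horizons [3–5]. The depletion has instead been sought in photoluminescence [6], which under resonant pumping can be dominated by thermal phonons [7]. Its link to the probe response is known in Bogoliubov theory [7,8]. This link is a form of stimulated emission tomography, which relies on low gain or linearised dynamics [9–11]. Beyond these approximations, the linear response gives inequalities [12,13]. Exact identities exist for classical stochastic dynamics, but use perturbations resolved in the state or history of the system [14,15].

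In this Letter, we obtain an exact relation for the interacting quantum fluid that involves only its mean response to laser beams. We show that a probe made of several tones determines the depletion of every mode, the emission spectrum and the pair correlations. The series is a stationary, dissipative counterpart of the expansion of a field in retarded functions [16] and of the Wiener chaos expansion of a variance [17]. The main step is to prove that it misses nothing. We then apply its first term to the spectra recorded in Refs. [2,3].

*Driven-dissipative fluid* — We consider any finite number of bosonic modes $a_j$, set $\hbar=1$, and work in the frame of the pump. The Hamiltonian is

$$H=H_0+FV,\qquad V=\sum_j(\phi_ja_j^\dagger+\phi_j^*a_j),$$

where $F$ is the real pump amplitude and $\phi_j$ its profile. Here $H_0$ is any Hermitian polynomial in the fields that conserves the polariton number $N$. It may include disorder and interactions of any range and strength. Polaritons decay into the vacuum at a rate $\gamma$, so operators evolve as $A_t=e^{t\mathcal L}A$, with

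$$\mathcal LA=i[H,A]+\gamma\sum_j\Big(a_j^\dagger Aa_j-\tfrac12\{a_j^\dagger a_j,A\}\Big).\tag{1}$$

Brackets denote averages in the stationary state $\rho$ reached from the empty cavity, time-averaged if necessary. With $\delta a_k=a_k-\langle a_k\rangle$, the depletion, pair correlation and emission spectrum are

$$n_k=\langle\delta a_k^\dagger\delta a_k\rangle,\qquad m_{kk'}=\langle\delta a_{k'}\delta a_k\rangle,\qquad S_k(\omega)=\int dt\,e^{-i\omega t}\langle\delta a_k^\dagger(t)\delta a_k(0)\rangle .$$

*Multi-tone spectroscopy* — The probe adds $\sum_j[f_j(t)a_j^\dagger+f_j^*(t)a_j]$ to $H$. Let it consist of $\ell$ weak tones $f_ie^{-i\omega_it}$ in modes $j_i$, and write $\Omega=\omega_1+\dots+\omega_\ell$. The mean field $\langle a_k(t)\rangle$ then contains the two lines

$$X_k^{(\ell)}f_1^*\cdots f_\ell^*\,e^{i\Omega t}\qquad\text{and}\qquad Z_k^{(\ell)}f_1\cdots f_\ell\,e^{-i\Omega t}.$$

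The coefficients are taken at vanishing probe power and depend on all $(j_i,\omega_i)$. For one tone, $Z^{(1)}$ is the Green's function probed in Ref. [2] and $X^{(1)}$ is the FWM amplitude of Ref. [3]. In general, $X^{(\ell)}$ describes the conversion of $\ell+1$ pump photons into the $\ell$ tones and one detected photon.

We abbreviate the sum over probe settings as

$$\int_\ell\;\equiv\;\frac{\gamma^\ell}{\ell!}\sum_{j_1,\dots,j_\ell}\int\prod_{i=1}^\ell\frac{d\omega_i}{2\pi}.$$

Our main result is that, **for all pump amplitudes except at most finitely many in any bounded interval,**

$$\boxed{\,n_k=\sum_{\ell\ge1}\int_\ell|X_k^{(\ell)}|^2,\qquad S_k(\omega)=\sum_{\ell\ge1}\int_\ell|X_k^{(\ell)}|^2\,2\pi\delta(\omega+\Omega)\,}\tag{2}$$

and

$$1+n_k=\sum_{\ell\ge1}\int_\ell|Z_k^{(\ell)}|^2,\qquad m_{kk'}=\sum_{\ell\ge1}\int_\ell Z_{k'}^{(\ell)}X_k^{(\ell)}.\tag{3}$$

Equation (2) requires only line intensities. All loss channels act through the same operators $a_j$, so probing through one mirror is sufficient.

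*From response to fluctuations* — Let $D_jA=[a_j,A]$. In the Dyson series for $\langle A(t)\rangle$, the term containing only $f^*$, at times $t-t_1$, $t-t_1-t_2,\dots$, has the kernel

$$\chi_A^{(\ell)}=i^\ell\big\langle D_{j_\ell}e^{t_\ell\mathcal L}\cdots D_{j_1}e^{t_1\mathcal L}A\big\rangle .$$

We define the sesquilinear forms $C(A,B)=\langle A^\dagger B\rangle$, $K_0(A,B)=\langle A\rangle^*\langle B\rangle$ and

$$K_\ell(A,B)=\gamma^\ell\sum_{j_1,\dots,j_\ell}\int_0^\infty dt_1\cdots dt_\ell\;\chi_A^{(\ell)*}\chi_B^{(\ell)} .$$

By construction, for $\ell\geq1$,

$$K_\ell(A,B)=\gamma\sum_j\int_0^\infty dt\,K_{\ell-1}(D_jA_t,D_jB_t).\tag{4}$$

Expanding Eq. (1) gives Lindblad's dissipation function [18],

$$\mathcal L(A^\dagger B)-(\mathcal LA)^\dagger B-A^\dagger\mathcal LB=\gamma\sum_j(D_jA)^\dagger D_jB .\tag{5}$$

The first term has zero stationary average. Applying Eq. (5) to $A_t,B_t$ and integrating yields

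$$C(A,B)=C(A_\tau,B_\tau)+\gamma\sum_j\int_0^\tau dt\,C(D_jA_t,D_jB_t).\tag{6}$$

We now show by induction that $C\ge K_0+\dots+K_L$ as quadratic forms. The case $L=0$ is the Cauchy–Schwarz inequality. Given the case $L$, insert it under the integral in Eq. (6) and use $C(A_\tau,A_\tau)\ge|\langle A\rangle|^2$. Letting $\tau\to\infty$ and using Eq. (4) gives the case $L+1$.

The series therefore converges, and its remainder

$$\Delta=C-\sum_{\ell\ge0}K_\ell\qquad\text{satisfies}\qquad0\le\Delta\le C,\quad\Delta(\mathbb 1,\cdot)=\Delta(\cdot,\mathbb 1)=0.$$

By Eq. (4) and stationarity, $\sum_{\ell\ge0}K_\ell$ also obeys Eq. (6). Subtracting and differentiating at $\tau=0$, we find

$$\Delta(\mathcal LA,B)+\Delta(A,\mathcal LB)+\gamma\sum_j\Delta(D_jA,D_jB)=0.\tag{7}$$

To pass to frequencies, write $\chi_A^{(\ell)}$ in terms of the delays $s_i=t_1+\dots+t_i$. Extend it symmetrically in the pairs $(j_i,s_i)$, and by zero if any $s_i<0$. Its Fourier transform, with phase $e^{-i\sum\omega_is_i}$, is $X_k^{(\ell)}$ for $A=a_k$ and $Z_k^{(\ell)*}$ for $A=a_k^\dagger$. By Parseval's theorem, the series for $n_k$, $1+n_k$ and $m_{kk'}$ are thus $\sum_{\ell\ge1}K_\ell$ evaluated on these operators.

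For the spectrum, the regression theorem gives $\langle\delta A^\dagger(t)\delta A(0)\rangle=(C-K_0)(A_t,A)$ for $t\ge0$. Replacing $A$ by $A_t$ shifts all delays by $t$, so for $A=a_k$,

$$K_\ell(A_t,A)=\int_\ell|X_k^{(\ell)}|^2e^{-i\Omega t}.$$

Equations (2) and (3) therefore follow once $\Delta=0$.

*Completeness of the probe* — The vanishing of $\Delta$ is not automatic. A spin in an isotropic white-noise field relaxes to the maximally mixed state, where it fluctuates although all its response functions vanish. In the theory of quantum Markov chains this is the problem of asymptotic completeness [19], which is known to reduce to a fixed-point equation of the type (7) [20]. We show that, for the pumped fluid, Eq. (7) has no nonzero admissible solution unless $F$ belongs to a discrete set.

Let $|n\rangle$ be a common eigenbasis of $H_0$ and $N$, with $N_n$ polaritons and vacuum $|0\rangle$. For a constant $x>1$, we equip operators with the Hilbert norm

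$$\|A\|^2=\sum_{n,m}x^{N_n-2N_m}|A_{nm}|^2 .$$

The operators $e_\alpha=x^{N_m-N_n/2}|n\rangle\langle m|$, with $\alpha=(n,m)$, form an orthonormal basis. Let $\nu$ multiply $e_\alpha$ by $\nu_\alpha=\max(1,N_n+N_m)$.

Since $\Delta$ vanishes on the identity, we may replace $\mathcal LA$ in Eq. (7) by $\mathcal LA-\frac\gamma2A_{00}\mathbb 1$. This modified generator splits as $\mathcal L_0+\mathcal S+F\mathcal P$, with

$$\begin{aligned}
\mathcal L_0A&=i[H_0,A]-\tfrac\gamma2\nu A,\\
\mathcal SA&=\gamma\sum_ja_j^\dagger Aa_j-\tfrac\gamma2A_{00}\big(\mathbb 1-|0\rangle\langle0|\big),\\
\mathcal PA&=i[V,A].
\end{aligned}$$

The interactions enter only through the imaginary parts of the eigenvalues of $\mathcal L_0$, which is diagonal.

In the basis $e_\alpha$, the products $a_jA$, $Aa_j$ and $a_j^\dagger Aa_j$ acquire factors $x^{-1/2}$, $x^{-1}$ and $x^{-1/2}$ respectively. Apart from such factors, each field operator changes $\nu$ by at most one and has blocks of norm at most $\sqrt{\nu+1}$. Moreover $\|\mathbb 1-|0\rangle\langle0|\,\|^2=\sum_{n\neq0}x^{-N_n}=O(1/x)$. Hence, in operator norm,

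$$\|\nu^{-1/2}\mathcal S\nu^{-1/2}\|=O(x^{-1/2}),\qquad\|\nu^{-1/4}D_j\nu^{-1/4}\|=O(x^{-1/2}),\qquad\|\nu^{-1/4}\mathcal P\nu^{-1/4}\|<\infty.\tag{8}$$

These bounds first justify the manipulations of the previous section. For large $x$, the damping in $\mathcal L_0$ dominates $\mathcal S$ and, at large $\nu$, the pump. This gives $\frac{d}{dt}\|\nu^rA_t\|^2\le c_r\|\nu^rA_t\|^2$ for every $r\geq0$. The operators with all these norms finite include the fields and the $e_\alpha$. They form a class preserved by the evolution, by $\mathcal L$ and by $D_j$.

Averages are continuous on this class. Indeed, for $y>1$, the operator $y^{-N/2}\mathcal L(y^N)y^{-N/2}$ equals $-\gamma(1-1/y)N$ plus a term linear in the fields. It is thus at most $c-c'N$ with $c'>0$. Consequently $\langle y^N\rangle$ stays bounded during the evolution from the vacuum, and is finite in $\rho$. It follows that

$$\Delta(A,A)\le\langle x^{2N}\rangle\|A\|^2,\qquad\Delta(e_\alpha,e_\alpha)\le x^{2N_m-N_n}\rho_{mm}.$$

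The second bound makes $\sum_\alpha\nu_\alpha\Delta(e_\alpha,e_\alpha)$ finite. By the Cauchy–Schwarz inequality, the array

$$Y_{\alpha\beta}=(\nu_\alpha+\nu_\beta)^{1/2}\,\Delta(e_\alpha,e_\beta)$$

is therefore square summable.

Now take $A=e_\alpha$ and $B=e_\beta$ in Eq. (7). The $\mathcal L_0$ terms multiply $\Delta(e_\alpha,e_\beta)$ by a number $\lambda_{\alpha\beta}$ of real part $-\gamma(\nu_\alpha+\nu_\beta)/2$. Multiplying the equation by $(\nu_\alpha+\nu_\beta)^{1/2}/\lambda_{\alpha\beta}$ turns it into

$$(1+\mathcal X+F\mathcal K)\,Y=0,\tag{9}$$

where $\mathcal X$ collects the $\mathcal S$ and $D_j$ terms and $\mathcal K$ the pump terms. Neither operator depends on $F$.

Each of these terms is flanked by two factors $(\nu_\alpha+\nu_\beta)^{-1/2}$ and multiplied by $(\nu_\alpha+\nu_\beta)/\lambda_{\alpha\beta}$, whose modulus is at most $2/\gamma$. The sum $\nu_\alpha+\nu_\beta$ exceeds each of $\nu_\alpha$, $\nu_\beta$ and $\sqrt{\nu_\alpha\nu_\beta}$. Equation (8) then gives $\|\mathcal X\|=O(x^{-1/2})$, and we fix $x$ so that $\|\mathcal X\|<1$.

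In $\mathcal K$, a factor $(\nu_\alpha+\nu_\beta)^{-1/4}$ is left over on each side of a bounded operator. Only finitely many $\alpha$ share a given $\nu_\alpha$, so $\mathcal K$ is compact.

A nonzero solution of Eq. (9) thus requires $-1/F$ to be an eigenvalue of the fixed compact operator $(1+\mathcal X)^{-1}\mathcal K$. Such eigenvalues can accumulate only at zero. This leaves finitely many $F$ in any bounded interval, and none near $F=0$. For every other $F$ we have $\Delta=0$, which proves Eqs. (2) and (3).

*Phonons, reservoir and metastability* — Real samples contain phonons and dark excitons [2,7]. We include them as further degrees of freedom, with arbitrary Hamiltonian couplings and additional Lindblad operators $L$, assuming finite moments. Equation (5) then gains the non-negative form $\sum_L[L,A]^\dagger[L,B]$. The induction is unchanged, so **$\Delta\ge0$ for every pump amplitude and at any temperature of these baths**.

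The bound also holds frequency by frequency. Equation (7) becomes $\mathrm{Re}\,\Delta(A,\mathcal LA)\le0$. For $z=\int_0^\infty e^{(i\omega-\eta)t}A_t\,dt$ with $\eta>0$, we have $\mathcal Lz=-A-(i\omega-\eta)z$, whence

$$\mathrm{Re}\,\Delta(z,A)=-\mathrm{Re}\,\Delta(z,\mathcal Lz)+\eta\,\Delta(z,z)\ge0 .$$

As $\eta\to0$, twice the left-hand side is the part of the spectrum missed by the series. Any partial sum of Eq. (2), over any set of probe settings, is thus a lower bound. Here $\gamma$ must be a true decay rate, or an underestimate of it, and must not include dephasing.

Experiments often use a metastable branch of the bistability loop. For a state $\rho(s)$ prepared at $s=0$, Eq. (5) gives

$$\frac{d}{ds}\mathrm{Tr}\big[\rho(s)A_{\tau-s}^\dagger A_{\tau-s}\big]\ge\gamma\sum_j\mathrm{Tr}\big[\rho(s)(D_jA_{\tau-s})^\dagger D_jA_{\tau-s}\big].$$

The same induction gives the equal-time bounds at time $\tau$, with the responses of the prepared fluid and delays shorter than $\tau$.

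*Area of the probe resonance* — Let $G_k(\omega)$ be $Z_k^{(1)}$ for a probe in mode $k$, and let $\kappa,\kappa'$ be the mirror loss rates, with $\kappa+\kappa'\le\gamma$. The reflectivity is $R_k=|1-i\kappa G_k|^2$ and the transmission is $T_k=\kappa\kappa'|G_k|^2$. Keeping one term in Eq. (3) gives

$$n_k\ \ge\ \frac{\gamma}{\kappa\kappa'}\int\frac{d\omega}{2\pi}\,T_k-1\ =\ \frac{\gamma}{\kappa^2}\left[\kappa\Big(1-\frac\kappa\gamma\Big)-\int\frac{d\omega}{2\pi}(1-R_k)\right].\tag{10}$$

The equality uses the commutator sum rule $\int(-2\,\mathrm{Im}\,G_k)\,d\omega/2\pi=1$. Both expressions vanish for an ideal linear cavity. Excess area under the transmission peak, or missing area in the reflectivity dip, therefore counts depleted polaritons without any line-shape model.

Similarly, the spectrum of $\langle\delta a_k(t)\delta a_k^\dagger(0)\rangle$ equals $S_k-2\,\mathrm{Im}\,G_k$ and is at least $\gamma|G_k|^2$. This gives $\kappa S_k\ge R_k+T_k-1$, which is the amplifier limit [12] applied to the ghost-branch gain.

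For a homogeneous fluid at rest, Bogoliubov theory gives

$$G_k=\frac{\omega+i\Gamma+\epsilon_k}{(\omega+i\Gamma)^2-E_k^2},\qquad X_k^{(1)*}=\frac{-\mu}{(\omega+i\Gamma)^2-E_k^2},$$

where $X_k^{(1)}$ is generated by a probe at $-k$. Here $\Gamma=\gamma/2$, $\mu=gn$ is the interaction energy, $E_k^2=\epsilon_k^2-\mu^2$, and $\epsilon_k=k^2/2m^*-\delta+2gn+g_rn_r$ includes the pump detuning $\delta$ and a static reservoir shift. The dynamics is linear, so the series stop at $\ell=1$. Their values for $n_k$, $1+n_k$ and $m_{k,-k}$ are

$$W=\frac{\mu^2}{2(E_k^2+\Gamma^2)},\qquad P=1+W,\qquad M=-\frac{\mu(\epsilon_k+i\Gamma)}{2(E_k^2+\Gamma^2)}.\tag{11}$$

This recovers the known Gaussian fluctuations [8] and shows that Eq. (10) is saturated. It includes the plateaus, where $E_k^2<0$, and the area diverges at the instability threshold.

The effect is large. Taking $\mu=50\ \mu$eV from Ref. [2] and treating the $80\ \mu$eV linewidth of Ref. [3] as $\gamma$, we find $W\simeq0.78$ at the sonic point as $k\to0$. The transmitted area then exceeds that of the empty cavity by 78%.

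*Strong interactions* — The higher orders are essential outside the Gaussian regime. Consider one resonantly driven mode in the limit of infinite repulsion, with $\gamma=1$ and $s=8F^2$. The Bloch equations give

$$n=\frac{s^2}{2(1+s)^2},\qquad|X^{(1)}|=\frac{s}{1+s}\left|\frac{p+1}{(2p+1)\left[p^2+\frac32p+\frac{1+s}2\right]}\right|_{p=i\omega}.$$

Integration yields

$$\frac1n\int_1|X^{(1)}|^2=\frac{9+s}{3(1+s)(3+s)} .$$

Single-tone FWM accounts for all the depletion at weak pumping, for $5/12$ of it at $s=1$, and for a vanishing fraction at strong pumping.

The truncation error of Eq. (2) can itself be obtained from mean fields. The balance $\langle\mathcal LN\rangle=0$ gives

$$\sum_kn_k=-\frac{2F}{\gamma}\sum_j\mathrm{Im}\big(\phi_j^*\langle a_j\rangle\big)-\sum_j|\langle a_j\rangle|^2 .$$

Subtracting the measured partial sums gives the total remainder. Since all remainders are non-negative, this bounds the error in each mode.

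*Detection of pair entanglement* — Let $W$, $P$ and $M$ now denote partial sums for $n_k$, $1+n_{-k}$ and $m=m_{k,-k}$, taken over the same probe settings. Positivity of the remainder on the span of $a_k$ and $a_{-k}^\dagger$ gives

$$|m-M|^2\le(n_k-W)(1+n_{-k}-P).$$

Separable states obey $|m|^2\le n_kn_{-k}$ [21]. For $k\ne0$, the modes $\pm k$ are therefore entangled whenever

$$|M|>\sqrt{n_kn_{-k}}+\sqrt{(n_k-W)(1+n_{-k}-P)} .\tag{12}$$

This test needs the two populations, from calibrated photoluminescence, and the complex mean responses. It assumes neither a Gaussian state nor a model of the phonons or reservoir.

For the response (11), $|M|^2=W(W+\frac12)$. With equal populations $W+e$, Eq. (12) becomes

$$e<e_c=\tfrac12\Big[\sqrt{W^2+W/2}-W\Big],$$

which gives $e_c\simeq0.11$ for the parameters above.

No test based on the same data can tolerate more noise. To see this, let $\xi(t)$ be a smooth stationary circular Gaussian process with $\overline{|\xi|^2}=e$. Add to the linear dynamics the random force that displaces $a_k$ by $\xi$ and $a_{-k}$ by $-(M/|M|)\xi^*$. All mean responses are unchanged, both populations become $W+e$, and $|m|=\big||M|-e\big|$. For $e\ge e_c$ this is at most $W+e$. The Gaussian state then has a non-negative Glauber–Sudarshan distribution and is separable.

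*Conclusion* — We have shown that coherent probe spectroscopy, extended to several tones, determines the quantum depletion, emission spectrum and pair correlations of a resonantly pumped fluid at any interaction strength. In the presence of other baths it gives lower bounds on the depletion and spectrum, and a model-independent entanglement test. The exact identity is proved for finitely many modes. We have not determined whether exceptional pump amplitudes actually occur, nor obtained a general convergence rate. The first-order tests use existing probe setups and allow inhomogeneous flows, so they also apply to pairs of modes on either side of an analogue horizon [4].

**References**

[1] I. Carusotto and C. Ciuti, Rev. Mod. Phys. **85**, 299 (2013).

[2] F. Claude *et al.*, Phys. Rev. Lett. **129**, 103601 (2022), arXiv:2112.09903.

[3] F. Claude *et al.*, Phys. Rev. B **107**, 174507 (2023), arXiv:2211.12373.

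[4] K. Falque *et al.*, arXiv:2311.01392.

[5] A. Bramati and I. Carusotto, arXiv:2609.40110.

[6] M. Pieczarka *et al.*, Nat. Commun. **11**, 429 (2020).

[7] I. Frérot *et al.*, Phys. Rev. X **13**, 041058 (2023).

[8] X. Busch, I. Carusotto and R. Parentani, Phys. Rev. A **89**, 043819 (2014).

[9] M. Liscidini and J. E. Sipe, Phys. Rev. Lett. **111**, 193602 (2013).

[10] F. A. Dominguez-Serna, A. B. U'Ren and K. Garay-Palmett, arXiv:2002.05783.

[11] S. Zia Uddin *et al.*, Nat. Photon. (2025), doi:10.1038/s41566-025-01677-2.

[12] C. M. Caves, Phys. Rev. D **26**, 1817 (1982).

[13] J. Gu and K. Liu, arXiv:2605.03340.

[14] E. Kwon, H.-M. Chun, H. Park and J. S. Lee, arXiv:2605.05038.

[15] J. Zheng and Z. Lu, arXiv:2608.20328.

[16] V. Glaser, H. Lehmann and W. Zimmermann, Nuovo Cimento **6**, 1122 (1957).

[17] C. Houdré and V. Pérez-Abreu, Ann. Probab. **23**, 400 (1995).

[18] G. Lindblad, Commun. Math. Phys. **48**, 119 (1976).

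[19] B. Kümmerer and H. Maassen, Infin. Dimens. Anal. Quantum Probab. Relat. Top. **3**, 161 (2000).

[20] R. Gohm, B. Kümmerer and T. Lang, Ergodic Theory Dynam. Systems **26**, 1521 (2006); R. Gohm, arXiv:0902.3445.

[21] M. Hillery and M. S. Zubairy, Phys. Rev. Lett. **96**, 050503 (2006).
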